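# The size of the chaotic region in the Lyapunov landscape of a chaotic neuron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to one factor $\ln\ln(1/\epsilon)$, how much of the Lyapunov landscape of the chaotic neuron model is positive. Let $\epsilon$ be the width of the activation function, $\alpha$ the refractory strength and $L=\ln(\alpha/\epsilon)$. For fixed decay factor and large $L$, the inputs with a positive exponent have measure between constant multiples of $\epsilon L(\ln L)^3$ and $\epsilon L(\ln L)^4$. The lower bound is attained on explicit intervals, by means of a finite-time test for chaos that involves only the critical orbits. We also construct an analytic parameter constraint that activates chaos at every point of the constraint curve.

## 1. Introduction

The long-time behavior of a nonlinear system can change abruptly with its parameters, and the graph of the Lyapunov exponent over parameter space records these changes. A standard example is the chaotic neuron [1],

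$$\xi(t+1)=k\xi(t)-\alpha U[\xi(t)]+a,\qquad U(z)=(1+e^{-z/\epsilon})^{-1},\qquad 0<k<1. \tag{1}$$

Nakata and Imaizumi [2] explored this landscape by replica exchange Monte Carlo sampling. They then fitted a curve $a=g(k)$ along which most of the computed exponents were non-negative. Their results are numerical. They leave open how large the chaotic region is and whether a constraint can guarantee chaos.

Two parts of the picture are known rigorously. For $\epsilon=0$, Eq. (1) is the Nagumo–Sato map [3], which has an attracting cycle for almost every $a$ [4, 5]. For $\epsilon>0$ there are results on topological chaos [6]. In particular, Bielawski et al. [7] obtained the same map from a learning model. They proved Li–Yorke chaos for small $\epsilon$ when $a/\alpha\in(0,1)$ lies outside $[k/(1+k),1/(1+k)]$. Such chaos need not be seen by typical orbits. Positive exponents on parameter sets of positive measure go back to Jakobson [8]. The quantitative versions of his theorem [9, 10] use expansion of all orbits outside a critical neighborhood, which is itself difficult to verify [11]. We know of no earlier estimate of the measure of the chaotic inputs of Eq. (1).

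In this paper we prove that this measure lies between constant multiples of $\epsilon L(\ln L)^3$ and $\epsilon L(\ln L)^4$ (Theorem 4). Thus Li–Yorke chaos covers a fixed fraction of the input range, whereas observable chaos covers a fraction $e^{-L}L^{1+o(1)}$. We then replace the fitted constraint of [2] by an exact one, valid at the parameter values used there (Theorem 5).

## 2. Coupling of critical orbit integration and parameter exclusion

This section provides three tools: a test for chaos, basic estimates for the neuron, and a count of rotation numbers.

### 2.1. Formal framework of the finite-time test

Let $f=F+c$, with $c$ in a bounded interval $\Omega$. Assume that $F\in C^3(\mathbb R)$ and that $|F(x)|\to\infty$ as $|x|\to\infty$. Assume also that $F$ has a finite nonempty critical set $\mathrm{Cr}$ and negative Schwarzian derivative elsewhere.

Put $\varrho(x)=\min\{1,\operatorname{dist}(x,\mathrm{Cr})\}$. Let $H\ge10^8$ satisfy $|F'|\ge\varrho/H$ and $|F''|\le H$. Suppose that, for each $c\in\Omega$, the critical points and their orbits lie in one interval of length $H$.

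For $\zeta\in\mathrm{Cr}$ write $x_j=f^j(\zeta)$ and $D_j=(f^{j-1})'(x_1)$, so that $\partial_cx_j=\sum_{i=1}^jD_j/D_i$. Fix $N\le H$. We say that $c$ *passes the test* if every critical point satisfies

$$\min_{1\le j\le N}\varrho(x_j)\ge\frac1H,\quad \min_{1\le j\le N}|D_j|\ge\frac1H,\quad \Big|\sum_{j=1}^N\frac1{D_j}\Big|\ge\frac1H,\quad |D_N|\ge H^{10^6}. \tag{2}$$

**Proposition 1.** *Let $\Gamma=20000$. Outside a set of measure at most $3|\mathrm{Cr}|^2(|\Omega|+2)H^{-6}$, every $c$ that passes the test satisfies $|D_n|\ge(n+H)^\Gamma$ for all $n\ge N$ and all critical points.*

No hypothesis is made about other orbits. The proof uses Hofbauer's intervals of monotonicity and the parameter intervals of Tsujii [12].

*Proof.* For $x\in V=(l,r)$ define $\phi(x,V)$ by $1/\phi=1/(x-l)+1/(r-x)$, allowing infinite endpoints. An iterate $g$ of $f$ without critical points in $V$ satisfies the standard inequalities [13, 14]

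$$|g'(x)|\,\phi(x,V)\ge\phi(g(x),g(V)),\qquad |g(x)-g(y)|^2\ge|g'(x)g'(y)|\,|x-y|^2. \tag{3}$$

Put $U_1=\mathbb R$. Let $V_j$ be the component of $U_j\setminus\mathrm{Cr}$ containing $x_j$, and let $U_{j+1}=f(V_j)$. For $j\ge2$ put $\phi_j=\phi(x_j,U_j)\le H$ and $G_j=|D_j|/\phi_j$. By (3),

$$G_{j+1}\ge |D_j|/\phi(x_j,V_j)\ge G_j. \tag{4}$$

Each finite endpoint of $U_j$ is $x_i(\zeta')$, where the critical point $\zeta'$ is an endpoint of $V_{j-i}$. We call $i$ its *age*.

*Step 1: growth.* Let $n\ge N$, $M=n+H$ and $R=\max\{H,M^{1/10}\}$. Suppose that $c$ passes the test and that all critical points satisfy

$$\varrho(x_j)\ge(j+H)^{-20}\qquad(1\le j<n). \tag{5}$$

We prove $|D_n|\ge M^\Gamma$ by induction on $n$.

Consider an endpoint $x_i(\zeta')$ of $U_j$, $j\le n$, at distance $\ell$ from $x_j$. Put $w=|x_{j-i+1}-x_1(\zeta')|$. Then $w\ge\varrho(x_{j-i})^2/(2H)$ and $w\ge\phi_{j-i+1}$. Apply the second inequality of (3) to $f^{i-1}$, and then (4):

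$$\ell^2\ge w^2|D_i(\zeta')|\,\phi_j/\phi_{j-i+1}\ge w\,|D_i(\zeta')|\,\phi_j .$$

The nearest endpoint has $\ell\le2\phi_j$. With $i$ its age, we get

$$\phi_j\ge\varrho(x_{j-i})^2/(8H^2)\ge M^{-43}. \tag{6}$$

Every finite endpoint has $\ell\le H$, so $|D_i(\zeta')|\le M^{87}$. By induction, either $i\le N$ or $(i+H)^{20}\le M^{1/10}$. Hence every finite endpoint has age at most $R$ and distance at least $1/R$ from $\mathrm{Cr}$.

Next let $N+2R\le j\le n$. We claim that $G$ gains a factor $1+R^{-8}$ at some time in $[j-2R,j)$. An endpoint of $U_j$ was created at a time $l\ge j-R$. At that time an endpoint of $U_l$ was replaced by a critical point at least $1/R$ closer to $x_l$. So $G_{l+1}/G_l\ge1+\phi_l/(2H^2R)$. The nearest endpoint of $U_l$ was created at a time $l'\ge l-R$.

- If $\varrho(x_{l'})\ge1/(5R)$, then (6) gives $\phi_l\ge1/(200H^2R^2)$, which proves the claim.
- Otherwise $\phi_{l'}\ge2/(5R)$ and $\phi(x_{l'},V_{l'})\le1/(5R)$, so $G_{l'+1}\ge2G_{l'}$.

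If $M\le H^{10}$, then $G_n\ge G_N\ge M^{\Gamma+43}$ by (2). If $M>H^{10}$, the claim applies to at least $M/(4R)$ disjoint time intervals. This gives $\ln G_n\ge R/8\ge(\Gamma+43)\ln M$. In both cases (6) yields $|D_n|\ge M^\Gamma$.

*Step 2: measure.* Suppose that (5) holds but $\varrho(x_n)<M^{-20}$ for some critical point. Step 1 gives $\phi_n\ge1/(4M)$. Since $\phi(x_j,V_j)\le H\varrho(x_j)$, inequality (4) gives

$$|D_j|\le4M^2\varrho(x_j)|D_n|\qquad(j<n).$$

We also have $\sum_{j\le n}|D_j|^{-1}\le2H^2$ and $|\sum_{j\le n}D_j^{-1}|\ge1/(2H)$.

On the interval $|c'-c|\le M^{-12}/|D_n|$ we claim that $|\ln(D_j(c')/D_j(c))|\le jM^{-5}$ for $j\le n$. If this holds up to $j<n$, then $|\partial_cx_j|\le4M^2|D_j|$ on the interval. So $x_j$ moves by at most $16M^{-8}\varrho(x_j)$, and $F'(x_j)$ changes by a relative amount at most $16M^{-6}$. This proves the claim for $j+1$.

Consequently $|\partial_cx_n|\ge|D_n|/(8H)$ on the interval. The inequality $\varrho(x_n)<M^{-20}$ therefore holds on a fraction at most $8|\mathrm{Cr}|M^{-7}$ of it. Cover the offending parameters by such intervals with multiplicity at most two, and sum over the critical points and over $n$. This gives the stated bound. All other parameters that pass the test satisfy (5) for every $n$. ∎

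### 2.2. The chaotic neuron as a representative

With $x=\xi/\epsilon$, $b=\alpha/\epsilon=e^L$ and $c=a/\epsilon$, Eq. (1) becomes

$$f(x)=kx+c-b\sigma(x),\qquad\sigma(x)=(1+e^{-x})^{-1}.$$

Let $\lambda(c)$ be the essential supremum over $x$ of $\limsup_n n^{-1}\ln|(f^n)'(x)|$. Thus $\lambda(c)>0$ means that a positive measure set of initial states has a positive exponent.

Put $\kappa=\ln(1/k)$ and $Q=L/\kappa$. Until Section 4, $k$ is fixed, $L$ is large, and all constants depend only on $k$.

The critical points are $\pm\gamma$, with $\gamma=L+\kappa+o(1)$. We have $f'<0$ on $J=(-\gamma,\gamma)$ and $0\le f'<k$ elsewhere. Write $v_\pm=f(\pm\gamma)$ and $I=[v_+,v_-]$, so that $|I|=b-O(L)$. If $\bar J\subset I$, then $f(I)\subset I$. The Schwarzian derivative is negative: with $t=\tanh(x/2)$ and $\tau=\tanh(\gamma/2)$,

$$f'f'''-\tfrac32(f'')^2=-\tfrac{b^2}{32}(1-t^2)\,[2t^2(1-\tau^2)+\tau^2(1-t^2)].$$

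Outside $J$ we have $f(x)=kx+c-b\mathbf 1_{x>0}+O(1)$. Hence, if the first $n$ points of the orbit of $x$ avoid $J$,

$$f^n(x)=k^nx+c\,\frac{1-k^n}{1-k}+\text{const}+O(1), \tag{7}$$

where the constant does not depend on $x$ or $c$ once the signs of those points are given. If $f(x),\dots,f^{n-1}(x)$ avoid $J$, then

$$1\le\partial_cf^n(x)\le1/(1-k). \tag{8}$$

Finally,

$$f(x)-v_+\asymp|f'(x)|\asymp be^{-x}\qquad(0\le x\le\gamma-1), \tag{9}$$

and $f(x)-v_+=O(1)$ on $[\gamma-1,\gamma]$. The symmetry $x\mapsto-x$, $c\mapsto b-c$ gives the corresponding estimates for $x\le0$.

Call $c$ *trapped* if each critical point has a neighborhood in which all orbits converge to cycles. We often use the fact that all orbits converge to cycles in a compact interval that some iterate maps monotonically into itself.

**Lemma 2.** *(i) If $c$ is trapped, then $\lambda(c)\le0$. (ii) If $\bar J\subset I$ and both critical points have $|D_n|\ge n^4$ for large $n$, then $f$ has an absolutely continuous invariant probability measure with positive exponent. In particular $\lambda(c)>0$.*

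*Proof.* (i) Under negative Schwarzian derivative, almost every orbit converges to a cycle or accumulates on a critical point [13]. So almost every orbit converges to a cycle, and only countably many converge to repelling ones.

(ii) By Singer's theorem [13], a non-repelling cycle in $I$ would attract a critical orbit, so there is none. We use the theorem of [15] for $C^3$ interval maps with quadratic critical points and only repelling cycles. If $\sum_n|D_n|^{-1/3}<\infty$ for each critical point, there is an absolutely continuous invariant probability measure. It is obtained from a uniformly expanding induced Markov map with integrable return time, so its exponent is positive. ∎

### 2.3. Continued fraction counting to be coupled

Let $p$ and $s$ be coprime. For $1\le m<s$, let $[m]\in\{1,\dots,s-1\}$ be the residue of $mp$ modulo $s$. Define $q_\pm$ by $[q_-]=1$ and $[q_+]=s-1$. Then $q_-+q_+=s$, and the coprime pair $(q_-,q_+)$ determines $p$.

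Call $m$ a *left record* if $[m]$ is smaller than all earlier residues, and a *right record* if it is larger. The *ancestors* of $(q_-,q_+)$ are the pairs obtained from it by repeatedly subtracting the smaller entry from the larger, down to $(1,1)$.

We use the classical description of the records [16]. The left records are $q_-$ and the first entries of the ancestors. The right records are $q_+$ and the second entries. The left record following $m<q_-$ is $m+d$, where $(m,d)$ is an ancestor, and these spacings $d$ are nondecreasing.

For $q_->q_+$ and an ancestor $(m,d)$ we have $(q_-,q_+)^T=P(m,d)^T$, where $P\in SL_2(\mathbb Z)$ has nonnegative entries and a positive first row. Thus

$$q_-=ym+zd,\qquad y,z\ge1. \tag{10}$$

The quadruple $(m,d,y,z)$ determines $q_+$ modulo $q_-$, and hence determines $q_+$. Likewise $s=y'm+z'd$, where the column sums $y',z'$ determine $P$.

The following count is of the kind used by Heilbronn and by Yao and Knuth [17]. Put $\varsigma(n)=\sum_{t\mid n}1/t$.

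**Lemma 3.** *Let $\mathcal W\subset[1,CL]$ be an interval of length at least $C^{-1}\ln L$. Then $\sum_{n\in\mathcal W}\varsigma(n)=O(|\mathcal W|)$. There are $O(|\mathcal W|L\ln^2L)$ choices of a pair $q_->q_+$ and an ancestor $(m,d)$ for which one of $s$, $q_-$, $q_-+d$ lies in $\mathcal W$.*

*Proof.* The first sum is at most $\sum_{t\le CL}t^{-1}(|\mathcal W|/t+1)$.

For the second assertion it suffices to count positive solutions of $ym+zd=n$. Each product has a factor at most $\sqrt n$. Fix these two factors $u,u'$, with greatest common divisor $t$. There is no solution unless $t\mid n$, and then there are at most $nt/(uu')+1$. Summing gives $O(n\varsigma(n)\ln^2n)$. ∎

## 3. Landscape computation

**Theorem 4.** *For each $k\in(0,1)$ there are $C$ and $L_0$ such that, whenever $L=\ln(\alpha/\epsilon)\ge L_0$,*

$$C^{-1}\epsilon L(\ln L)^3\le\big|\{a\in\mathbb R:\lambda(a/\epsilon)>0\}\big|\le C\epsilon L(\ln L)^4 .$$

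*The lower bound is attained on explicit disjoint intervals. In each of them, all but a fraction $O(L^{-2})$ of the inputs have an absolutely continuous invariant probability measure with positive exponent.*

We work with $c$, which removes the factor $\epsilon$.

### 3.1. The return map to the steep region

If $v_+\ge\gamma$ or $v_-\le-\gamma$, both critical values lie in an invariant contracting half-line, and $c$ is trapped. The parameters with a critical value in $\bar J$ have measure $O(L)$. So assume $v_+<-\gamma$ and $v_->\gamma$. We also discard the countably many $c$ for which a critical value reaches $\pm\gamma$ before entering $J$.

Suppose that some orbit stays in $I\setminus J$. By contraction it converges to an attracting cycle, which has points on both sides of $J$. Consider the interval from $\gamma$ to the nearest cycle point on its right. Its images shrink and have their right endpoints on the cycle, so they never meet $J$. Thus $\gamma$ is attracted to the cycle, as is $-\gamma$, and $c$ is trapped. We may therefore assume that every orbit in $I$ enters $J$. By compactness it does so in bounded time.

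**Combinatorics.** Let $P_1=v_+<P_2<\dots<P_s=v_-$ consist of $v_\pm$ and the points of $I$ that reach $\pm\gamma$ before entering $J$. Write $J=(P_{s-p},P_{s-p+1})$.

The two components of $I\setminus J$ are mapped increasingly onto disjoint intervals at the opposite ends of $I$. Hence $f(P_j)=P_{j+p}$ for $1<j<s$, with indices modulo $s$. Each interval between consecutive $P_j$, except $J$, is therefore mapped into the one $p$ places further on. All of them reach $J$, so $p$ and $s$ are coprime.

Put $B_m=(P_{[m]},P_{[m]+1})$. Then $B_{s-1}=J$, and $f(B_m)\subset B_{m+1}$ for $m<s-1$. Endpoints are mapped to endpoints, except for the left end of $B_{q_-}$ and the right end of $B_{q_+}$. The critical points first enter $J$ at

$$X_\pm=f^{q_\pm}(\pm\gamma).$$

By symmetry assume $q_+<q_-$. The return map $T$ to $J$ equals $f^{s-m}$ on the *branch* $\Delta_m=J\cap f^{-1}(B_m)$, and is decreasing there. We extend it continuously to each closed branch.

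| Type | Indices | Image of the closed branch |
|---|---|---|
| I | $m\le q_+$ | $Y=[X_+,X_-]$ |
| II | $q_+<m\le q_-$ | $[X_+,\gamma]$ |
| III | $m>q_-$ | $[-\gamma,\gamma]$ |

The endpoints of branches inside $J$ are called *breaks*.

The pair $(q_-,q_+)$ fixes the signs of both critical orbits until they enter $J$. By (8), the parameters with these signs and entry times form an interval of length at most $2\gamma$, on which each of these iterates has speed at least one.

Following endpoints gives

$$f^{q_--2}(B_1)=(\gamma,w),\qquad w=f^{q_--q_+}(-\gamma).$$

Thus $w-\gamma\le bk^{q_--2}$. So the pairs with $q_->2Q$ contribute measure $O(1)$ in total, and we discard them.

We also discard $c$ if a critical value comes within $\eta=L^{-2}$ of $\pm\gamma$ up to and including its entry into $J$. Such $c$ lie within $\eta$ of an end of their parameter interval. This again costs $O(1)$.

**Lengths.** By (7), $|B_m|=O(Lk^{m-s})$ for every $m$. For $m>q_+$ the image has length at least $\eta$, so $|B_m|\ge\eta k^{m+1-s}$.

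For $m\le q_+$ we have $|B_m|\le k^{m-1}|B_1|\le k^{m-1}b$. Also $|B_1|\ge\eta k^{2-q_-}$. Therefore

$$b/2\le\sum_m|B_m|=O(|B_1|+Lk^{-q_-})=O(L^3|B_1|).$$

Moreover $|B_m|\ge|B_{q_+}|\ge\eta$, since $[v_--\eta,v_-]$ follows the orbit of $v_-$ until it enters $J$. Equation (7) gives $k^{m-1}|B_1|\le|B_m|+O(1)=O(L^2|B_m|)$.

Altogether,

$$\ln|B_m|=u_m+O(\ln L),\qquad u_m=\begin{cases}\kappa(Q-m),&m\le q_+,\\ \kappa(s-m),&m>q_+.\end{cases} \tag{11}$$

Put $\nu=Q-q_-$. The bounds on $|B_1|$ also give $\nu\ge-O(\ln L)$ and $s\ge Q-O(\ln L)$.

For $m>q_+$, the right neighbor of $B_m$ is $B_{m-q_+}$. For $m>q_-$, its left neighbor is $B_{m-q_-}$. This has two consequences.

- **(a)** If $m>q_-$, the left neighbor of $B_m$ has $u$-value at least $u_m+\kappa\nu$.
- **(b)** If $m>q_+$, the chain of right neighbors $m-q_+,m-2q_+,\dots$ reaches a type I index with $u$-value at least $u_m+\kappa\nu$.

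**Breaks.** At a break $x\ge0$, the number $f(x)-v_+$ is the total length of the $B_m$ with $[m]\le j$, for some $j$. By (9) and (11),

$$x=L-\max_{[m]\le j}u_m+O(\ln L).$$

The maximum is attained at the least such $m\le q_+$ or at the least such $m>q_+$. In the first case $m$ is a left record. In the second $m-q_+$ is one, because subtracting $q_+$ raises all these residues by one. The same argument applies to $x\le0$ with right records. So every break lies within $O(\ln L)$ of the set

$$\mathcal B=\{0,\pm\gamma\}\cup\{\kappa m,\ \kappa(m+\nu):m\text{ a left record}\}\cup\{-\kappa m,\ -\kappa(m+\nu):m\text{ a right record}\}.$$

This set depends only on $(q_-,q_+)$, and not on $c$.

Put $h=C_0\ln L$ with $C_0$ large. The constants in the terms $O(\ln L)$ never depend on $C_0$.

**Flatness.** Suppose that $x\in J$ has distance at least $h$ from $\mathcal B$. We claim that $[x-1,x+1]$ lies in one branch and that

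$$T[x-1,x+1]\subset\begin{cases}[X_+,X_++L^{-20}],&x>0,\\ [X_--L^{-20},X_-],&x<0.\end{cases} \tag{12}$$

Let $x>0$ lie in $\Delta_m=(l,r)$. Its distance from $0$, $l$ and $r$ is at least $h/2$. By (9), $f(x-1)-v_+=O(e^{-h/2}|B_m|)$. So $B_m$ is much longer than everything on its left, and (a) excludes type III. Hence $T(r)=X_+$, and

$$T(x-1)-X_+\le k^{s-m-1}(f(x-1)-v_+)=O(Le^{-h/2}).$$

For $x<0$, (b) forces type I, and the argument is the same.

### 3.2. Upper bound

We show that the remaining parameters are trapped, apart from measure $O(L\ln^4L)$. Lemma 2(i) then gives the upper bound.

**Case A: $s\le Q+h$ or $\nu\le h$.** Suppose that both $X_\pm$ have distance at least $h$ from $\mathcal B$. By (12), each interval $[X_\pm-1,X_\pm+1]$ is mapped monotonically into one of these two intervals. So $c$ is trapped.

By (8), the other parameters have measure $O(h)$ per ancestor. Here $s$ or $q_-$ lies in an interval of length $O(h)$. Lemma 3 bounds the total by $O(h^2L\ln^2L)$.

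**Case B: $s>Q+h$ and $\nu>h$.** Now $q_+>\nu+h$ and $|Y|\le bk^{s-2}\le L^{-20}$. Neighborhoods of both critical points are mapped into $Y$. It therefore suffices to show that all orbits in $Y$ converge to cycles. Write $X=X_+$.

*Steep points.* For $m>q_+$, call $x\in\bar\Delta_m$ *steep* if $k^{s-m}|f'(x)|\ge L^{10}$. By (7), $k^{s-m}(f(x)-c)$ lies in an interval of length $O(L)$ independent of $c$. Since $|f'|$ is unimodal on $J$, the steep points of $\bar\Delta_m$ lie in an interval of length $O(L^{-9})$ independent of $c$. The parameters for which $Y$ contains a steep point thus have total measure $O(L^{-6})$. We discard them.

*Active branches.* Call $\Delta_m=(l,r)$, with $m>q_+$, *active* if its closure contains a point $x$ that is not steep. By (9), the distance from $f(x)$ to the corresponding end of $I$ is then at most $e^{u_m+O(\ln L)}$. Since $\nu>h$, (b) forces $x>0$ and (a) forces type II.

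Put $m'=m-q_+$. Every type I index whose interval lies left of $B_m$ has $u$-value at most $u_m+O(\ln L)$. That index is therefore at least $m'+\nu-O(\ln L)$. Every other index left of $B_{m'}$ leads, by repeated subtraction of $q_+$, to such an index or to $m=m'+q_+$. Hence $m'$ is a left record, and its spacing $d$ satisfies

$$\nu-h\le d\le q_+ .$$

Define $\chi=\kappa(m'+\nu+1)$, so that $e^\chi=bk^{s-m-1}$. By (9) and (11),

$$l=\chi+O(\ln L),\qquad \gamma-\chi\ge\kappa(q_+-1),\qquad |T'(x)|\le e^{\chi-x}\ \text{ on }\Delta_m .$$

We have $T(l)=\gamma$ and $T(r)=X$. If $l\in Y$, then $1\le\gamma-X\le e^{\chi-l}$, so $X\le\chi$.

*Reduction to the expanding end.* If $Y$ lies in a type I branch, then $T(Y)\subset Y$ and $c$ is trapped. Otherwise $Y$ meets the closure of an active branch.

If $Y$ contains a break, that break is the left end of an active branch, and we choose this branch. Indeed, the left end of a type I branch is an endpoint of a type III branch, and is therefore steep.

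If $X>\chi+1$, it follows that $Y\subset\Delta_m$. Then $|T'|<1$ on $[X,r]$, this interval is invariant, and $c$ is trapped. We are left with

$$\chi-h\le X\le\chi+1. \tag{13}$$

Put $h'=(1+10/\kappa)h$. If $d\le\nu+h'$, we discard all parameters satisfying (13). In this case $q_-+d=Q+d-\nu$ lies within $h'$ of $Q$. By Lemma 3 the cost is $O(h^2L\ln^2L)$.

*The second return.* Suppose $d>\nu+h'$. A type I index left of $B_m$ is at least $m'+d$, and any other index left of $B_m$ is at least $m+d$. Hence

$$f(r)-v_+\le e^{u_m-\kappa(d-\nu)+O(\ln L)}.$$

This gives $r\ge\chi+h$ and $k^{s-m}(f(r)-v_+)\le1$.

On $\bar\Delta_m$ we have $x\ge\ln L$, $f(x)-v_+=b\sigma(-x)+O(L)$ and $k^{s-m}L\le1$. For $x\in\bar\Delta_m$ within $L^{-20}$ of $X$, Eq. (7) now gives

$$T(x)=\Psi(X)+O(1),\qquad\Psi(X)=X+e^{\chi-X}.$$

Discard $c$ if $\Psi(X)$ is within $2h$ of a point $\chi'=\kappa m''$ or $\chi'=\kappa(m''+\nu)$, where $m''>m'$ is a left record. These points include $\kappa(q_-+\nu)=\gamma+O(1)$.

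For a retained parameter, the interval $V=[X,X+L^{-20}]\supset Y$ cannot contain $l$, because $T(l)=\gamma$. It also lies left of $r$. So $V\subset\Delta_m$, and $|T(V)|\le1$. There are two possibilities.

- If $T(X)\le r$, then $[X,r]$ is invariant.
- If $T(X)>r$, then $T(X)$ has distance at least $h$ from $\mathcal B$. By (12), $T^2$ maps $V$ monotonically into itself.

In both cases $c$ is trapped.

It remains to measure the last discarded set. For the $j$-th record after $m'$ we have $\chi'-\chi\ge\kappa(jd-\nu-1)\ge10h$. Where (13) holds and $|\Psi(X)-\chi'|\le2h$, we have $|\Psi'|\ge(\chi'-\chi)/4$. By (8), the cost for this pair and this $m'$ is

$$O\Big(\sum_{j\le Q}\frac h{jd-\nu}\Big)=O\Big(\frac h{d-\nu}+\frac{h\ln L}{d}\Big).$$

For the first term, apply Lemma 3 to $q_-+d$ on dyadic ranges of $d-\nu$. The total is $O(hL\ln^3L)$.

For the second term, fix $d$. Since $Q-d<q_-<Q$, Eq. (10) allows at most one $z$ for each of the $O(L\ln L)$ pairs $(y,m')$ with $ym'\le Q$. Summing over $d\le Q$ again gives $O(hL\ln^3L)$. This proves the upper bound.

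### 3.3. Lower bound

We construct intervals of $c$ on which $T$ is close to an expanding sawtooth map. Errors $O(e^{-\sqrt L})$ are called *negligible*.

**Choice of rotation numbers.** Choose pairwise coprime integers $s,d,y$ with

$$L^{1/8}\le bk^s\le L^{1/4},\qquad 1\le d\le d_0=\Big\lfloor\frac{\ln L}{100\kappa}\Big\rfloor,\qquad L^{1/4}\le y\le L^{1/3}. \tag{14}$$

Write $s=ym+zd$ with $1\le m\le d$. Then $\gcd(m,d)=\gcd(y,z)=1$. The lattice generated by $(m,z)$ and $(d,-y)$ has index $s$ and projects onto both coordinate copies of $\mathbb Z$. It is therefore $\{(j,i):i\equiv jp\pmod s\}$ for some $p$ coprime to $s$.

Put $A=\lfloor z/y\rfloor$, $m_i=m+id$ and $K=k^d\ge L^{-1/100}$. Then $Ad\asymp L/y$, and $[m_i]=z-iy$ for $0\le i\le A$.

If $[j]<[m_i]$, then $(j,[j])$ is a combination of $(m_i,[m_i])$ and $(d,-y)$ with both coefficients positive. Thus

$$j\in\{m_{i+1},\dots,m_A\}\quad\text{or}\quad j\ge2m_i. \tag{15}$$

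In particular, the $m_i$ are consecutive left records.

Similarly, $q_\pm=um+u'd$ with $uz-u'y=\mp1$. This forces $u\ge1$ and $u'\ge A$. So $q_\pm\ge Ad\ge L^{2/3}/C$.

**The parameter interval.** Put

$$w_j=\frac{b(1-k)k^{j-1}}{1-k^s},\qquad W=w_{s-1}\asymp bk^s .$$

Take points $P_1<\dots<P_s$ with $P_{[j]+1}-P_{[j]}=w_j$ and $P_{s-p}=Z$. We call $(P_{[j]},P_{[j]+1})$ the gap $j$. We have $kw_j=w_{j+1}$ and $kW-b=P_1-P_s$. Hence there is a unique $c=(1-k)Z+\text{const}$ such that

$$kP_i+c-b\mathbf 1_{i>s-p}=P_{i+p}\quad\text{for all }i\text{ modulo }s.$$

Let $\Omega_*$ be the interval of $c$ given by

$$\kappa m_{\lceil A/3\rceil}\le Z\le\kappa m_{\lfloor A/2\rfloor}. \tag{16}$$

Then $|\Omega_*|\asymp L/y$ and $\Omega_*\subset[-2b,2b]$.

The two gaps adjacent to $(Z,Z+W)$ have lengths $Wk^{-q_\pm}\ge\exp(L^{2/3}/C)$. At distances of this size from the origin, $f$ and $f'$ differ negligibly from their piecewise affine versions. The critical values are $P_1+O(L)$ and $P_s+O(L)$. So $\gamma$ first enters $J$ at time $q_+$ and $-\gamma$ at time $q_-$. The entry points are negligibly close to $Z$ and $Z+W$.

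**The sawtooth.** For $x\in[Z-1,Z+W+1]$, both $f(x)-P_1$ and $-f'(x)$ equal $be^{-x}$ with negligible relative error. For $A/4\le i\le2A/3$, (15) gives, with the same accuracy,

$$P_{[m_i]}-P_1=w_{m_i}K/(1-K).$$

Define $\chi_i$ by $be^{-\chi_i}=w_{m_i}/(1-K)$. Then $\chi_i=\kappa m_i+O(1)$ and $\chi_{i+1}-\chi_i=\kappa d$. The cells $[\chi_i,\chi_{i+1}]$ with these indices cover $[Z-1,Z+W+1]$, and they do not depend on $c$.

Call $x$ *safe* if its distance from every $\chi_i$ is at least $\delta=L^{-5}$. If $x$ is safe and lies in cell $i$, then $f(x)$ lies in gap $m_i$ at a relative position in $[L^{-6},1-L^{-6}]$. Its orbit keeps this relative position up to a negligible error. It stays far from $J$ until it reaches the gap $(Z,Z+W)$. Thus $T(x)=f^{s-m_i}(x)\in[Z,Z+W]$, and

$$T'(x)=-\frac W{1-K}\,e^{\chi_i-x} \tag{17}$$

with negligible relative error. In particular, $|T'(x)|\ge\mu:=L^{1/10}$.

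**The first returns.** Fix a critical point and let $t_1,t_2,\dots$ be its returns to $J$. Put $N=\lceil L^2\rceil$. For $j\le N$, a *cylinder* of order $j$ is a subinterval of $\Omega_*$ obtained by requiring $t_1,\dots,t_{j-1}$ to be safe and to lie in prescribed cells.

A dot denotes $d/dc$. By (8), $\dot t_1\in[1,1/(1-k)]$ and $\dot t_{i+1}=T'(t_i)\dot t_i+O(1)$. Hence, on a cylinder,

$$|\dot t_{i+1}|\ge\tfrac\mu2|\dot t_i|,\qquad \dot t_j=(1+O(1/\mu))\,\dot t_1\prod_{i<j}T'(t_i).$$

The return $t_i$ varies there by at most $(2/\mu)^{j-1-i}\kappa d$. By (17), $|\dot t_j|$ varies by a factor $O(K^{-2})$.

Let $S_j=\sum_\omega\sup_\omega|\dot t_j|^{-1}$, summed over the cylinders $\omega$ of order $j$. The image $t_j(\omega)$ meets at most $n_\omega=2+|t_j(\omega)|/(\kappa d)$ cells. Therefore

$$\sum_\omega n_\omega\sup_\omega|\dot t_j|^{-1}\le2S_j+CK^{-2}|\Omega_*|,\qquad S_{j+1}\le\frac2\mu\big(2S_j+CK^{-2}|\Omega_*|\big).$$

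Since $S_1\le1$ and $K^{-2}=o(\mu)$, induction gives $S_j\le|\Omega_*|$. So the parameters whose first unsafe return is $t_j$ have measure $O(\delta K^{-2}|\Omega_*|)$. Outside a fraction $O(L^{-2})$ of $\Omega_*$, the first $N$ returns of both critical points are safe.

**Passing the test.** Take $\Omega=[-2b,2b]$ and $H=b^2$. The standing hypotheses of Section 2.1 hold. For the parameters just selected, $\varrho(x_j)=1$ for $j\le N$.

Let $\tau_i$ be the time of the $i$-th return. Successive returns are at most $s$ steps apart. Up to time $\tau_1$ the $D_j$ are positive and decreasing, with $1/b\le D_{\tau_1}\le1$. For $\tau_i<j\le\tau_{i+1}$,

$$|D_j|\ge k^{-(\tau_{i+1}-j)}\mu^iD_{\tau_1}.$$

Hence $|D_j|\ge1/H$ for $j\le N$, and $|D_N|\ge\exp(L\ln L/C)\ge H^{10^6}$.

In the sum $\sum_{j\le N}1/D_j$, the terms up to $\tau_1$ contribute at least $1/D_{\tau_1}$. The others contribute $O(1/(\mu D_{\tau_1}))$. So (2) holds. By Proposition 1 and Lemma 2(ii), all but a fraction $O(L^{-2})$ of $\Omega_*$ has the required invariant measure.

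**Summation.** The intervals $\Omega_*$ are disjoint. Indeed, $c$ determines the entry times $q_\pm$, and so determines $s$, $p$ and $Z$. Runs of consecutive records with different spacings do not overlap, so (16) determines $d$. Finally, $y\equiv-dp\pmod s$.

Let $\mathcal S$ be the set of $s$ in (14), so that $|\mathcal S|\asymp d_0\asymp\ln L$. The number of pairs $(s,d)$ that are not coprime is at most

$$\sum_{t\le d_0\text{ prime}}\frac{d_0}t\Big(\frac{|\mathcal S|}t+1\Big)<\frac12d_0|\mathcal S| .$$

Let $\varphi$ be Euler's function. We have $sd/\varphi(sd)=O(\varsigma(s)\varsigma(d))$, and this has bounded mean by Lemma 3. So at least a quarter of all pairs are coprime and satisfy $\varphi(sd)/(sd)\ge1/C$.

For each such pair, Möbius inversion gives

$$\sum_{\substack{L^{1/4}\le y\le L^{1/3}\\ \gcd(y,sd)=1}}\frac1y=\frac{\varphi(sd)}{sd}\,\frac{\ln L}{12}+o(1).$$

Since $|\Omega_*|\asymp L/y$, the total length of the intervals is at least $C^{-1}L(\ln L)^3$. This proves Theorem 4. ∎

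### 3.4. Consequence for stochastic sampling

A replica in the method of [2] samples a density proportional to $e^{\beta\lambda}$, where $\beta\ge0$. Consider this density on $0\le a\le\alpha$, with the other parameters fixed.

Since $f^n$ has at most $3^n$ monotone pieces, $\int|(f^n)'|=O(3^n)$ on any invariant bounded interval. The Borel–Cantelli lemma then gives $\lambda\le\ln3$.

For $|c-b/2|\le(1-k)b/8$, the piecewise affine map has a cycle of period two at distance at least $b/8$ from the origin. This cycle persists for $f$, so $\lambda\ge\ln(k/2)$ for these $c$. Theorem 4 now gives

$$\operatorname{Prob}_\beta(\lambda>0)\le C\,(6/k)^\beta\,\frac\epsilon\alpha\,L(\ln L)^4 .$$

Thus a replica in equilibrium can spend a fixed fraction of its time in the chaotic region only if $\beta\ge(1-o(1))L/\ln(6/k)$. No fixed temperature ladder achieves this as $\epsilon\to0$. The intervals (16), by contrast, locate chaotic inputs without a search.

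## 4. A priori modeling for the edge of chaos

We now construct a constraint that activates chaos for every $k$ in an explicit range. It imposes the band-merging relation, whose use for this purpose goes back to Ruelle [18]. Let $b>4$ and

$$y_*=k\big[b/2-(1+k)(1+\ln(b/k))\big].$$

Since $f'<1$, the map has a unique fixed point $x_*$. Write $x_j=f^j(\gamma)$.

**Theorem 5.** *Suppose $y_*(1+e^{y_*})>b$. There is exactly one input $a=g(k)$ with $0<x_1<\gamma$ and $x_3=x_*$, and it depends real-analytically on $(k,\alpha,\epsilon)$. For the constrained system*

$$\xi(t+1)=k\xi(t)-\alpha U[\xi(t)]+g(k),$$

*almost every initial state has the same positive Lyapunov exponent. Replacing $g(k)$ by $g(k)+\epsilon\gamma$ makes every orbit converge to a fixed point.*

*Proof.* Put $w=k\gamma+b\sigma(-\gamma)$. This is the minimum of $kx+b\sigma(-x)$ on $x\ge0$, so $w\le k(1+\ln(b/k))$. We have

$$f(x)=kx+b\sigma(-x)-w+x_1,\qquad x_1=c-b+w .$$

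For $0\le x_1<\gamma$ we have $x_1<x_*<\min\{\gamma,x_2\}$.

*Existence.* At $x_1=0$ we have $x_2=b/2-w$ and $x_3\ge kx_2-w\ge y_*$. Also $b\sigma(-x_*)=(1-k)x_*+w>x_*$, that is, $x_*(1+e^{x_*})<b$. Hence $x_3>x_*$.

Whenever $x_2\le\gamma$ we have $x_3<x_*$, and this is the case when $x_1$ is close to $\gamma$. So $x_3-x_*$ has a zero, and $x_2>\gamma$ at every zero.

*Uniqueness and analyticity.* At a zero, put $\mu_0=-f'(x_*)$, $\mu_1=-f'(x_1)$ and $\mu_2=f'(x_2)$. Strict convexity of $f$ on $[0,\infty)$ gives $\mu_1>\mu_0>0$ and

$$\mu_1\ge\frac{x_2-\gamma}{x_*-x_1}+\frac{\gamma-x_*}{x_*-x_1}\ge\frac1{\mu_2}+\frac1{\mu_0}.$$

Consequently

$$\frac{\partial_c(x_3-x_*)}{\mu_2}=\frac{\mu_0}{(1+\mu_0)\mu_2}-(\mu_1-1)\le\frac{\mu_0-\mu_1}{1+\mu_0}<0 .$$

The zero is therefore unique, and it is analytic by the implicit function theorem.

*Dynamics.* Every orbit enters the invariant interval $[x_1,x_2]$. The map $f^2$ folds $[x_*,x_2]$ twice over itself, so it has a second fixed point there. If $x_*$ were not repelling, Singer's theorem would put $\gamma$, $x_1$ or $x_2$ in its immediate basin. That basin would then contain $[x_*,x_2]$, which is impossible.

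Thus $f$ is unimodal on $[x_1,x_2]$, has negative Schwarzian derivative, and sends its critical point to a repelling fixed point. Such a map has an absolutely continuous invariant probability measure [19], and almost every orbit has the same positive exponent [20].

Finally, increasing $c$ by $\gamma$ gives $x_1>\gamma$. Every orbit then enters the invariant contracting half-line $[\gamma,\infty)$. ∎

The curve of [2] was fitted at $\alpha=1.2$ and $\epsilon=0.036$, so $b=100/3$, and it covers $k\ge0.3$. For this $b$, the bracket in $y_*$ exceeds $7.6$ on $0.3\le k<1$ and exceeds $8.9$ on $0.3\le k\le0.34$. Hence $y_*>2.55$ and $y_*(1+e^{y_*})>35>b$. Theorem 5 therefore gives chaos for every $k\in[0.3,1)$ at those parameter values.

## 5. Summary

The chaotic inputs of the neuron model have measure $\epsilon L^{1+o(1)}$, between constant multiples of $\epsilon L(\ln L)^3$ and $\epsilon L(\ln L)^4$. The upper bound comes from the continued fraction structure of the return map. The lower bound comes from explicit sawtooth intervals and a finite-time test on the critical orbits. An exact analytic constraint activates chaos along a whole curve, including the range studied numerically in [2].

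The two bounds still differ by a factor $\ln L$. We expect the lower one to be sharp, but have not proved it. Theorem 4 is asymptotic at fixed $k$, and the constants in the test (2) are too large for routine numerical use. Uniform estimates as $k\to1$ and extensions to coupled neurons remain open.

## References

1. K. Aihara, T. Takabe and M. Toyoda, Chaotic neural networks, Phys. Lett. A **144** (1990), 333–340.
2. M. Nakata and M. Imaizumi, Landscape computations for the edge of chaos in nonlinear dynamical systems, arXiv:2503.06393.
3. J. Nagumo and S. Sato, On a response characteristic of a mathematical neuron model, Kybernetik **10** (1972), 155–164.
4. M. Hata, Dynamics of Caianiello's equation, J. Math. Kyoto Univ. **22** (1982), 155–173.
5. M. Laurent and A. Nogueira, Rotation number of contracted rotations, J. Mod. Dyn. **12** (2018), 175–191.
6. L. Chen and K. Aihara, Chaos and asymptotical stability in discrete-time neural networks, Physica D **104** (1997), 286–325.
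7. J. Bielawski, T. Chotibut, F. Falniowski, M. Misiurewicz and G. Piliouras, Unpredictable dynamics in congestion games: memory loss can prevent chaos, arXiv:2201.10992.
8. M. V. Jakobson, Absolutely continuous invariant measures for one-parameter families of one-dimensional maps, Commun. Math. Phys. **81** (1981), 39–88.
9. S. Luzzatto and H. Takahasi, Computable conditions for the occurrence of non-uniform hyperbolicity in families of one-dimensional maps, Nonlinearity **19** (2006), 1657–1695.
10. H. Takahasi, Asymptotic likelihood of chaos for smooth families of circle maps, arXiv:0908.0448.
11. P. Pilarczyk, M. Palczewski and S. Luzzatto, Rigorous computation of expansion in one-dimensional dynamics, arXiv:2505.20495.
12. M. Tsujii, Positive Lyapunov exponents in families of one dimensional dynamical systems, Invent. Math. **111** (1993), 113–137.
13. W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer (1993).
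14. T. Nowicki, Symmetric S-unimodal mappings and positive Liapunov exponents, Ergodic Theory Dynam. Systems **5** (1985), 611–616.
15. H. Bruin, S. Luzzatto and S. van Strien, Decay of correlations in one-dimensional dynamics, Ann. Sci. École Norm. Sup. **36** (2003), 621–646.
16. V. T. Sós, On the distribution mod 1 of the sequence $n\alpha$, Ann. Univ. Sci. Budapest. Eötvös Sect. Math. **1** (1958), 127–134.
17. A. C. Yao and D. E. Knuth, Analysis of the subtractive algorithm for greatest common divisors, Proc. Natl. Acad. Sci. USA **72** (1975), 4720–4722.
18. D. Ruelle, Applications conservant une mesure absolument continue par rapport à $dx$ sur $[0,1]$, Commun. Math. Phys. **55** (1977), 47–51.
19. M. Misiurewicz, Absolutely continuous measures for certain maps of an interval, Publ. Math. IHÉS **53** (1981), 17–51.
20. G. Keller, Exponents, attractors and Hopf decompositions for interval maps, Ergodic Theory Dynam. Systems **10** (1990), 717–744.
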